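# Oscillons without Hopf Bifurcation in a Single Population of Spiking Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exact neural field equation of one population of quadratic integrate-and-fire (QIF) neurons on the line, with instantaneous synapses, an even kernel and no forcing. We show that its stationary states are spectrally unstable exactly when they are unstable in an associated Amari equation, and that they never undergo a Hopf bifurcation. We then prove that the model nevertheless supports exponentially stable, time-periodic, localized solutions (*oscillons*). More generally, every flow on a closed manifold occurs, up to an arbitrarily small error, as the slow modulation of an attracting family of localized oscillations. In particular, there are chaotic oscillons. The kernel can be taken smooth and compactly supported, or a finite sum of exponentials.

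> Localized rhythms in exact mean-field models of spiking neurons have been obtained numerically by adding something to the basic model: a periodic stimulus, a second population, a delay, gap junctions, or a more detailed synapse. We prove that no such addition is needed. A stable bump of activity has internal oscillation modes, all of which are damped. When their frequencies are in resonance, the quadratic nonlinearity can supply more energy than the damping removes. The connectivity then determines whether the resulting rhythm is periodic or chaotic.

## I. Introduction

Bumps of elevated activity are a standard model of working memory, and have long been studied in rate-based neural fields [1]. For QIF neurons with Lorentzian heterogeneity, exact mean-field reductions [2–4] give instead the field equation [5]

$$
\partial_t r=\frac{\Delta}{\pi}+2rv,\qquad \partial_t v=v^2+\eta+J\,w*r-\pi^2r^2,\qquad x\in\mathbb R. \tag{1}
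$$

Here $r$ is the firing rate and $v$ the mean voltage. The distribution of currents has center $\eta$ and half-width $\Delta$, and $w$ is an even kernel.

Schmidt and Avitabile [6] identified the stationary problem for (1) with Amari's, and computed bumps as well as periodic and chaotic oscillons. Their oscillons use either forcing or two populations. They introduced the second population on the grounds that autonomous oscillons require an oscillatory bifurcation, which one population lacks.

Related results point the same way. In a globally coupled population with instantaneous transmission, a Hopf bifurcation requires voltage-dependent coupling [7]. The oscillations of two symmetrically coupled populations found in Ref. [8] rely on pulses of finite width. Laing and Omel'chenko have computed periodic patterns on a ring from self-consistency equations, in models with finite pulses [9], gap junctions [10] or delays [11]. We know of no earlier proof that oscillons exist in a QIF field, and of no example in (1) itself.

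After the scaling $r\mapsto r/\pi$, $J\mapsto\pi J$, the variable $Z=v+\mathrm ir$ obeys

$$
\partial_tZ=Z^2+\eta+\mathrm i\Delta+W\,\mathrm{Im}\,Z, \tag{2}
$$

where $W$ denotes both $Jw$ and convolution with it. Let $X=L^2(\mathbb R)\cap C_0(\mathbb R)$. A state is *localized* if it differs from a uniform steady state by a nonzero element of $X$. Distances are measured in $X$.

**Theorem 1.** *Let $\Delta,\delta>0$, and let $\psi^s$ be a smooth flow on a closed connected manifold $\Sigma$, possibly a point. There are $\eta<0$, $J>0$, an even $w\in C_c^\infty$ with $\int w=1$, numbers $\Omega,t_*>0$, and a $C^1$ embedding of $\Sigma\times\mathbb S^1$ onto a set $\mathcal M$ of even localized states with $\inf r>0$, such that:*

*(a) $\mathcal M$ is invariant and contains no stationary state. For $0\le s\le1$, the time-$st_*$ map on $\mathcal M$ is $\delta$-close in $C^1$ to*
$$(\xi,\theta)\mapsto(\psi^s\xi,\ \theta+\Omega st_*).$$

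*(b) Every solution that starts close to $\mathcal M$, whether even or not, converges exponentially to the set of translates of $\mathcal M$.*

*The same holds with a kernel of the form $w=\sum_{j=1}^m a_je^{-j|x|}$.*

If $\Sigma$ is a point, $\mathcal M$ is an exponentially stable periodic oscillon. If $\psi$ is an Anosov flow and $\delta$ is small, its expanding cone field survives by (a). Every orbit on the attractor $\mathcal M$ then has a positive Lyapunov exponent.

The mechanism is an explosive three-wave resonance, a phenomenon known from plasma physics [12]. Realizing prescribed flows on slow manifolds, and reducing them to quadratic systems, are ideas from Refs. [13,14]. The main work here is to produce the resonances with one translation-invariant kernel. We must also control a continuous spectrum that is as weakly damped as the resonant modes.

Section II treats the stability of stationary states, and Section III a class of amplitude equations. Section IV constructs bumps whose internal modes have the coefficients of these equations. Section V proves Theorem 1, and Section VI discusses its scope.

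## II. Stationary solutions

### A. Linearization

Let $z=v+\mathrm ir$ be a bounded stationary state with $r>0$, and let $I=\eta+Wr$. Then

$$
z=\mathrm i\sqrt{I+\mathrm i\Delta},\qquad r=\Phi(I):=\mathrm{Re}\sqrt{I+\mathrm i\Delta},\qquad 2rv=-\Delta,\qquad \Phi'(I)=\frac{r}{2|z|^2}.
$$

As observed in Ref. [6], $I$ is therefore a steady state of the Amari equation $\partial_tI=-I+\eta+W\Phi(I)$. We abbreviate $\Phi'(I(x))$ to $\Phi'$.

Put $Z=z+\zeta$, and write $\zeta=(q,p)$ for the real and imaginary parts. Then

$$
\dot\zeta=L\zeta+\zeta^2,\qquad L\zeta=2z\zeta+(Wp,0), \tag{3}
$$

with the product $(q,p)(\tilde q,\tilde p)=(q\tilde q-p\tilde p,\ q\tilde p+p\tilde q)$. In spectral arguments $q$ and $p$ are complexified. The operator $L$ is symmetric for the bilinear form

$$
B(\zeta,\tilde\zeta)=\int(q\tilde p+p\tilde q)\,dx .
$$

Eliminating $q$ from $\dot\zeta=L\zeta$ by means of $\dot p=2vp+2rq$ gives

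$$
M\ddot p+D\dot p+Kp=0,\qquad M=\frac1{2r},\quad D=\frac{\Delta}{r^2},\quad K=\frac1{\Phi'}-W. \tag{4}
$$

With $\beta=\Delta/\sup r$ we have $D\ge2\beta M$.

### B. Absence of oscillatory instabilities

**Proposition 2.** *Let $W$ be even and integrable.*

*(i) At every such stationary state, the nonreal $L^2$ spectrum of $L$ lies in $\mathrm{Re}\,\lambda\le-\beta$.*

*(ii) $L$ has spectrum in $\mathrm{Re}\,\lambda>0$ if and only if the Amari linearization $-1+W\Phi'$ does.*

*(iii) Every nonstationary, periodic, localized solution of (2) with $\inf r>0$ has $\sup\partial_tr>2\Delta$.*

*Proof.* Parts (i) and (ii) follow the Kelvin–Tait–Chetaev argument [15]. The operator $\lambda-L$ is invertible exactly when $\mathcal Q(\lambda)=\lambda^2M+\lambda D+K$ is. We have

$$
\mathrm{Im}\langle\mathcal Q(\lambda)p,p\rangle=\mathrm{Im}\,\lambda\ \langle(2\,\mathrm{Re}\,\lambda\,M+D)p,p\rangle. \tag{5}
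$$

This form is definite for nonreal $\lambda$ with $\mathrm{Re}\,\lambda>-\beta$, which proves (i).

For $\lambda\ge0$, the bottom of the spectrum of $\mathcal Q(\lambda)$ increases strictly and continuously to infinity. So $L$ has positive spectrum exactly when $K$ has negative spectrum. Let $S=\sqrt{\Phi'}\,W\sqrt{\Phi'}$. Then $K$ is congruent to $1-S$, and $W\Phi'$ is similar to $S$. This proves (ii).

For (iii), eliminate $v$ from (2):

$$
\frac{\ddot r}{2r}-\frac{3\dot r^2}{4r^2}+\frac{\Delta\dot r}{r^2}-\frac{\Delta^2}{4r^2}+r^2=\eta+Wr .
$$

Multiply by $\dot r$, then integrate over a period and over $x$. Since $W$ is symmetric, this gives $\iint\dot r^2(\dot r-2\Delta)/r^2=0$. If $\dot r\le2\Delta$, continuity and periodicity force $\dot r\equiv0$. ∎

Thus the absence of Hopf bifurcations asserted in Ref. [6] holds for every even kernel. Part (iii) suggests looking for oscillations of amplitude proportional to $\Delta$, in the limit $\Delta\to0$. This loses no generality, because $Z\mapsto cZ(x,ct)$ changes $(\eta,\Delta,W)$ into $(c^2\eta,c^2\Delta,cW)$.

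## III. Amplitude equations

Let $\rho(s)=\sqrt{(1-s^2)_+}$, and let $d\nu=(2/\pi)\rho\,ds$, a probability measure. For $\Omega\ge10$ put $f_n=(1-4\rho^2/n^2\Omega^2)^{-1}$. For nonzero integers $k$, $l$ and $n=k+l$, define

$$
\kappa(k,l)=\frac{\int f_nf_kf_l\left(1+\frac{n^2}{kl}+\frac{4\rho^2}{kl\Omega^2}\right)d\nu}{\int f_n^2\,d\nu}\ \xrightarrow[\Omega\to\infty]{}\ 1+\frac{n^2}{kl}. \tag{6}
$$

Given $\mathcal N=\{1,\dots,n_{\max}\}$, a real symmetric tensor $T$, and complex numbers $\Lambda_n$ with positive real parts, consider

$$
\frac{dA_n}{d\tau}=-\Lambda_nA_n+\frac12\sum_{\substack{k+l=n\\ k,l\in\pm\mathcal N}}\kappa(k,l)\,T_{n|k||l|}A_kA_l,\qquad n\in\mathcal N, \tag{7}
$$

where $A_{-n}=\bar A_n$. This system commutes with the rotations $A_n\mapsto e^{\mathrm in\theta}A_n$.

We call a compact invariant manifold *normally attracting* if its normal bundle contracts exponentially, at a rate exceeding three times every rate of tangential contraction. We use the following standard result [16,17].

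**Persistence theorem.** *Suppose a $C^1$ map in a Banach space restricts to a diffeomorphism of a compact, normally attracting $C^2$ manifold. There is a neighborhood $\mathcal U$ of the manifold with the following property. For every sufficiently $C^1$-close map, the points with a complete orbit in $\mathcal U$ form a normally attracting manifold, $C^1$-close to the original one. In finite dimensions the same holds for flows, and the manifold is $C^3$ if the vector field is.*

**Lemma 3.** *Given $(\Sigma,\psi,\delta)$, there are $\mathcal N$, $\Omega$, $T$ and $\Lambda(\mu)$, with $\Lambda(\mu)\to\Lambda^*$ as $\mu\to0$ and $\mathrm{Re}\,\Lambda_n^*>0$, such that for small $\mu>0$ system (7) has a normally attracting $C^2$ manifold $\mathcal M_0\cong\Sigma\times\mathbb S^1$. On it $A_1\neq0$, rotations act by shifting the second factor, and all tangential rates are $O(\mu)$. Its time-$s/\mu$ maps, $0\le s\le1$, are $\delta$-close in $C^1$ to $\psi^s\times\mathrm{id}$.*

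The proof occupies the rest of this section. Entries of $T$ that are not mentioned are zero.

### A. Reduction to a quadratic system

Embed $\Sigma$ in Euclidean space, extend its vector field so that $\Sigma$ is normally attracting, and approximate the extension by a polynomial field. Replace the monomials $y^\alpha$, from degree two up to the degree of the field, by new variables obeying

$$
hy_\alpha'=-y_\alpha+y_iy_{\alpha-e_i}.
$$

Here $i$ is an index with $\alpha_i>0$, $y_{e_j}=y_j$, and $h$ is small. The fast Jacobian is triangular with diagonal $-1$, so Fenichel's slow manifold theorem [16] applies.

Next add a sufficiently fast variable $h_0y_0'=y_0-y_0^2$. In the other equations, multiply constant terms by $y_0^2$ and linear terms by $y_0$. We obtain a system

$$
\frac{d\xi_i}{ds}=b_i\xi_i+\sum_{j,k}b_{ijk}\xi_j\xi_k \tag{8}
$$

with a normally attracting copy of $\Sigma$, on which the flow is as close to $\psi$ as we wish.

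### B. Choice of frequencies

Assign a *root* frequency $n_j$ to each $\xi_j$. To each triple $(i,j,k)$ assign three triads of *leaf* frequencies $(a,b,c)$, with $c=a+b$. Attach the leaves of each triad to the three slots $i,j,k$, so that each slot receives the middle leaf $b$ in exactly one of the three triads.

All these frequencies are even and at least 6. Choose them successively, roots first, with each $n_j$, $a$ and $b$ more than three times all earlier ones. Let $n_{\max}$ be the largest, and call the other elements of $\mathcal N$ *pumps*. Then $2n_j$ is a pump, and so is $m-n_j$ for every leaf $m$.

For a leaf $m$ attached to $j$, put

$$
\varrho_m=\frac{\kappa(m,n_j-m)}{\kappa(n_j,m-n_j)}.
$$

At $\Omega=\infty$ we have $\varrho_m>0$, and $m\varrho_m\to n_j$ as $m\to\infty$. If $a,b,c$ are attached to $i,j,k$ respectively, (6) gives

$$
a\,\big(\varrho_a\kappa(c,-b),\ \varrho_b\kappa(c,-a),\ \varrho_c\kappa(a,b)\big)\to(n_i,-n_j,n_k) \tag{9}
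$$

as $a\to\infty$ and $b/a\to\infty$. The three limits belonging to one triple have their minus signs in different slots, so they are linearly independent.

Fix the frequencies so large that the three vectors on the left of (9) are independent. This property, and $\varrho_m>0$, persist for large finite $\Omega$.

### C. A stable state of the pumps

Start with the modes $1,2,3$ at $\Omega=\infty$. For $h>0$ and $\mathrm{Re}\,\sigma>0$, set

$$
T_{112}=\frac2{\sqrt h},\qquad T_{123}=\frac{\sqrt{6/11}}h,\qquad (\Lambda_1,\Lambda_2,\Lambda_3)=\Big(2,\frac1h,\frac1{\sigma h}\Big).
$$

In the variables $A_2=5\sqrt h\,a_2$ and $A_3=15\sqrt{11h/6}\,a_3$, system (7) reads

$$
\begin{aligned}
A_1'&=-2A_1+5\bar A_1a_2+\tfrac{125}2\bar a_2a_3,\\
ha_2'&=-a_2+A_1^2-\bar A_1a_3,\\
ha_3'&=-a_3/\sigma+A_1a_2 .
\end{aligned}
$$

For fixed $A_1$, the fast subsystem is a Euclidean contraction, with equilibrium $a_3=\sigma A_1a_2$, $a_2=A_1^2/(1+\sigma y)$, where $y=|A_1|^2$. The reduced equation is

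$$
\frac{y'}{2y}=-2+\mathrm{Re}\left[\frac{5y}{1+\sigma y}+\frac{125}{2}\frac{\sigma y^2}{|1+\sigma y|^2}\right].
$$

At $\sigma=\mathrm i$ the right side is $-2+5y/(1+y^2)$, which vanishes at $y=2$ with slope $-3/5$.

Fix $\sigma$ near $\mathrm i$ with positive real part, then $h$ small, then $\Omega$ large. We obtain a rotating solution $A_n=P_ne^{\mathrm in\omega\tau}$ with all $P_n\neq0$, exponentially stable modulo rotation. Replacing $\Lambda_n$ by $\Lambda_n+\mathrm in\omega$ makes it an equilibrium. Rotate it so that none of $P_1$, $P_2$, $P_1P_3$ is purely imaginary.

Now add the pumps $n\ge4$ in increasing order. Write $n=k+l$, with $(k,l)=(1,n-1)$ if $n-1$ is a pump and $(k,l)=(2,n-2)$ otherwise. Set

$$
P_n=h_n>0,\qquad T_{kln}=\pm h_n,\qquad \Lambda_n=\pm\kappa(k,l)P_kP_l,
$$

with the sign that makes $\mathrm{Re}\,\Lambda_n>0$. Change $\Lambda_k$ and $\Lambda_l$ by $O(h_n^2)$ so that $P$ remains an equilibrium.

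As $h_n\to0$, the Jacobian tends to the direct sum of the previous Jacobian and $-\Lambda_n$. Stability modulo rotation is therefore preserved for small $h_n$. All pumps $P_n$ with $n\ge4$ are real and positive.

### D. Slow modulation

Choose $T_{n_j,n_j,2n_j}$ so that its product with $\kappa(2n_j,-n_j)P_{2n_j}$ is 1. For each leaf $m$ attached to $j$, set $T_{n_j,m-n_j,m}=1$ and $\Lambda_m=1$, and write $\alpha_m=\kappa(n_j,m-n_j)P_{m-n_j}>0$. Put

$$
c_j=1+\sum_m\varrho_m\alpha_m^2,\qquad \Lambda_{n_j}=c_j(1-\mu b_j),
$$

where the sum runs over the leaves attached to $j$.

Consider the equilibrium with pumps $P$ and all other modes zero. Roots and leaves enter the pump equations only quadratically. At $\mu=0$ their own linearization is

$$
A_{n_j}'=-c_jA_{n_j}+\bar A_{n_j}+\sum_m\varrho_m\alpha_mA_m,\qquad A_m'=-A_m+\alpha_mA_{n_j}.
$$

Along it, $|A_{n_j}|^2+\sum\varrho_m|A_m|^2$ has derivative

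$$
-4(\mathrm{Im}A_{n_j})^2-2\sum\varrho_m|A_m-\alpha_mA_{n_j}|^2 .
$$

Each $j$ thus contributes one neutral direction, $A_{n_j}=\xi_j\in\mathbb R$, $A_m=\alpha_m\xi_j$, and the other directions are stable. The neutral coordinate is $\xi_j=c_j^{-1}\mathrm{Re}(A_{n_j}+\sum\varrho_m\alpha_mA_m)$.

An entry $T_{abc}$ adds multiples of $\xi_j\xi_k$, $\xi_i\xi_k$, $\xi_i\xi_j$ to $c_i\xi_i'$, $c_j\xi_j'$, $c_k\xi_k'$, respectively. The three coefficients form $T_{abc}\alpha_a\alpha_b\alpha_c/a$ times the vector on the left of (9). By independence, the three triads of $(i,j,k)$ can be weighted to give $(c_ib_{ijk},0,0)$.

Pass to the quotient by rotations, with $\theta=\arg(A_1/P_1)$. On the center manifold the pumps deviate from $P$ only at second order, so

$$
\xi_i'=\mu b_i\xi_i+\sum b_{ijk}\xi_j\xi_k+O\big((|\xi|+\mu)^3\big),\qquad \theta'=O\big((|\xi|+\mu)^2\big).
$$

Replace $\xi$ by $\mu\xi$ and put $s=\mu\tau$. This gives (8) and $d\theta/ds=0$, up to $O(\mu)$ in $C^3$ on bounded sets. The persistence theorem completes the proof of Lemma 3. ∎

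Rescaling $A$ multiplies $T$ by any positive constant, so from now on we take $T$ small.

## IV. Stationary localized solutions

Fix $\mathcal N,\Omega,T,\Lambda^*$ as above, and set $\eta=-1/8$.

### A. An explicit bump at Δ = 0

We need vectors $u_n(i)$, for $n\in\mathcal N$ and $i\in\{\pm1,\dots,\pm N/2\}$, that are even in $i$ and whose averages over $i$ satisfy

$$
\overline{u_n}=0,\qquad \overline{u_nu_k}=\delta_{nk},\qquad \overline{u_nu_ku_l}=T_{nkl}. \tag{10}
$$

Take the uniform density on $[-\sqrt3,\sqrt3]^{\mathcal N}$. Add the cubic polynomial that is orthogonal to all lower degrees and has third moments $T$. The sum is positive because $T$ is small.

Seymour and Zaslavsky [18] proved that, for a probability measure of full support on a path-connected space, the means of finitely many continuous integrable functions equal their averages over some finite set. Listing such a set twice gives (10). Repeating the list makes $N$ arbitrarily large without changing $\max|u_n|$.

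Define $\omega_n>2$, an increasing function of $g_n>0$, by

$$
2g_n\int\frac{d\nu}{\omega_n^2-4\rho^2}=1. \tag{11}
$$

Let $g$ range over a small closed ball around the point $g^*$ at which $\omega_n=n\Omega$. Choose $d\ge\sum_ng_nu_n(i)^2$ for all $i$ and $g$, and then $N\ge48(16+d)$. Put

$$
G_{ij}=\sum_ng_nu_n(i)u_n(j)+\Big(d-\sum_ng_nu_n(i)^2\Big)(\delta_{ij}-\delta_{i,-j}).
$$

This matrix is positive semidefinite with diagonal $d$. It has zero row sums, and $Gu_n=Ng_nu_n$. On the orthogonal complement of the $u_n$ it satisfies $0\le G\le2d$.

Take rationally independent $x_1,\dots,x_{N/2}$, and let $x_{-i}=-x_i$. Dilate these points so that distinct sums $x_i+x_j+x_k$ are more than 10 apart. Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to 1 on $[-3,3]$ and supported in $(-4,4)$. Define

$$
W_c(x_i-x_j+s)=\frac2{\pi N}\Big(\frac{11}8-s^2-G_{ij}\Big)\chi(s),\qquad|s|\le4, \tag{12}
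$$

and $W_c=0$ elsewhere. Two differences coincide only if both are zero, or for the pairs $(i,j)$ and $(-j,-i)$. Hence $W_c$ is well defined and even.

Let $r_0(x)=\sum_i\rho(x-x_i)$ and $I_0=\eta+W_cr_0$. There are three regions.

- For $|s|\le2$ we have $I_0(x_i+s)=-\frac18+\frac{11}8-s^2-\frac14=1-s^2$.
- For $2\le|s|\le5$ we have $I_0(x_i+s)=-\frac18+\int(\frac{11}8-(s-s')^2)\chi(s-s')\,d\nu(s')$. The integrand is at most $3/8$, and is positive only on a set of measure less than $1/6$. So $I_0\le-1/16$.
- Any other point with nonzero input is near a sum $x_i+x_j+x_k$ without cancellation. Only those three peaks contribute, so $I_0\le-\frac18+3(16+d)/N\le-1/16$.

Thus $r_0=\sqrt{(I_0)_+}$ is a stationary state for $\Delta=0$.

To control the damping, we add a weak distant part to the kernel:

$$
W=W_c+W_f,\qquad W_f(x)=\chi_1\Big(\frac{|x|}R\Big)\Big(\frac{a_0}R+\frac1{\sqrt R}\sum_{m\in\mathcal N}\sqrt{a_m}\cos k_mx\Big). \tag{13}
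$$

Here $0\le\chi_1\in C_c^\infty(1,2)$ and $\int\chi_1^2=1$. The distinct wavenumbers $k_m>0$, and a compact range for the $a_m>0$, are chosen in Section IV D.

For large $R$, the input $W_fr_0$ is uniformly small and is supported away from $W_cr_0$. The three statements above therefore remain valid for $I_0=\eta+Wr_0$. Also $\int W_f\to2a_0\int\chi_1$ as $R\to\infty$, and we fix $a_0$ so that $J=\int W>0$.

Once $R$ is fixed, the kernels form a compact family. All limits as $\Delta\to0$, and all constants $c,C>0$ in this section, are uniform over this family.

### B. Continuation to Δ > 0

At $\Delta=0$, we have $\Phi'=1/2\rho$ on the peaks and $\Phi'=0$ elsewhere. The compact operator $W\Phi'$ splits according to the eigenvectors of $G$. On vectors of zero mean its eigenvalues are nonpositive. On the constant vector it acts by

$$
h\mapsto\int_{-1}^1\Big(\frac{11}8-(s-s')^2\Big)\frac{h(s')\,ds'}{\pi\rho(s')},
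$$

so that

$$
s\mapsto s,\qquad 1\mapsto\tfrac78-s^2,\qquad s^2\mapsto\tfrac5{16}-\tfrac12s^2 .
$$

The nonzero eigenvalues of this block are $1$ and $(3\pm\sqrt{41})/16$. The largest eigenvalue of $W\Phi'$ is therefore 1. It is simple, and its eigenfunction is odd.

The function $I_0$ has finitely many zeros, all simple, and $\Phi'(I)\le\frac12|I|^{-1/2}$ for all $\Delta\ge0$. For $I$ near $I_0$ in $C_b^1$, it follows that $\Phi'(I)$ is bounded in $L^{3/2}$ on a compact set containing the peaks, and is $O(\Delta)$ outside it. By Vitali's theorem, $(I,\Delta)\mapsto\Phi'(I)$ is continuous into $L^1+L^\infty$.

The implicit function theorem, applied among even $C_b^1$ functions, now gives a solution of $I=\eta+W\Phi(I)$ that tends to $I_0$ as $\Delta\to0$.

Let $I_\infty$ be the uniform solution near $\eta$. Consider the equations $I-I_\infty=W(\Phi(I)-\Phi(I_\infty))$ and $I'=W\Phi'I'$. The region outside the compact set contributes to each an operator of norm $O(\Delta)$, both on $C_b$ and on $X$. A Neumann series shows that $I-I_\infty$ and $I'$ are bounded in $X$. So $z$ is localized.

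The operators $W\Phi'$ and $L$ on $X$, and $S$ on $L^2$, converge in norm as $\Delta\to0$. In particular, $(1-W\Phi')^{-1}$ is uniformly bounded on even functions in $X$. Translation invariance keeps the top eigenvalue of $S$ at 1, with eigenfunction $\sqrt{\Phi'}I'$. Hence

$$
Kr'=0,\qquad \langle p,Kp\rangle\ge c\int\frac{p^2}{\Phi'}\quad\text{whenever}\quad\int I'p=0. \tag{14}
$$

### C. Internal modes

Let $|\mathrm{Im}\,\lambda|\ge4$, and put $d_\lambda=(\lambda-2v)^2+4r^2$. Solving for $\zeta$ in terms of $Wp$ shows that $\lambda-L$ is invertible exactly when $1-W(2r/d_\lambda)$ is.

At $\Delta=0$ the latter is a compact perturbation of the identity. It is singular exactly when $-\lambda^2$ is an eigenvalue of the self-adjoint operator

$$
q\mapsto4r_0^2q-2W(r_0q)\qquad\text{on }L^2(r_0\,dx).
$$

On functions $u_n(i)f(s)$ this operator is $f\mapsto4\rho^2f+2g_n\int f\,d\nu$. Its spectrum there lies in $[0,4]$, apart from the simple eigenvalue $\omega_n^2$ given by (11). On the remaining subspace its norm is at most $4+\max(21/4,\,4d/N)<10$.

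The spectrum of $L$ in $|\mathrm{Im}\,\lambda|\ge4$ thus consists of the points $\pm\mathrm i\omega_n$. The eigenvectors $\phi_n=(q_n,p_n)$ are even, with

$$
q_n(x_i+s)=\frac{u_n(i)}{1-4\rho^2/\omega_n^2}\quad(|s|\le1),\qquad p_n=\frac{2r_0q_n}{\mathrm i\omega_n}.
$$

These eigenvalues are algebraically simple, because $B(\phi_n,\phi_n)\ne0$.

For small $\Delta$ they continue to simple eigenvalues $\lambda_n$, and the rest of the spectrum stays in $|\mathrm{Im}\,\lambda|<4$. Both $\phi_n$ and $p_n/r=2Wp_n/d_{\lambda_n}$ converge in $X$ as $\Delta\to0$. Set $\lambda_{-n}=\bar\lambda_n$ and $\phi_{-n}=\bar\phi_n$, and define

$$
\ell_n=\frac{B(\phi_n,\cdot)}{B(\phi_n,\phi_n)},\qquad Q=1-\sum_{n\in\pm\mathcal N}\phi_n\ell_n .
$$

At $\Delta=0$ we have $B(\phi_n,\phi_n)=4\lambda_n^{-1}\int r_0q_n^2$ and

$$
B(\phi_n,\phi_k\phi_l)=\int2r_0q_nq_kq_l\Big(\frac1{\lambda_n}+\frac1{\lambda_k}+\frac1{\lambda_l}-\frac{4r_0^2}{\lambda_n\lambda_k\lambda_l}\Big)dx .
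$$

By (6) and (10), as $\Delta\to0$ and $g\to g^*$,

$$
\ell_n(\phi_k\phi_l)\to\tfrac12\kappa(k,l)T_{n|k||l|}\qquad(k+l=n). \tag{15}
$$

### D. Prescribing the eigenvalues

**Lemma 4.** *The family (13) and a constant $\Gamma>0$ can be chosen with the following property. For every $\Lambda$ near $\Lambda^*$ and every small $\Delta$, some member of the family has*

$$
\lambda_n=\mathrm in\Omega-\varepsilon\Lambda_n\quad(n\in\mathcal N),\qquad\varepsilon=\Gamma\Delta .
$$

*For this member, $g\to g^*$ as $\Delta\to0$.*

*Proof.* By (5),

$$
-\frac{\mathrm{Re}\,\lambda_n}\Delta=\frac{\int|p_n/r|^2}{\int r|p_n/r|^2}\ \xrightarrow[\Delta\to0]{}\ \gamma_n:=\frac4{\int r_0q_n^2}\int\frac{|W(r_0q_n)|^2}{|d_{\mathrm i\omega_n}|^2}\,dx .
$$

The two parts of $W$ contribute on disjoint sets. The contribution $\gamma_n^c(g)$ of $W_c$ does not depend on $W_f$. On the other set, $|d_{\mathrm i\omega_n}|\to\omega_n^2+\frac12$ uniformly as $R\to\infty$. Averaging the cosines in (13) gives

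$$
\gamma_n\to\gamma_n^c(g)+\sum_m\mathcal C_{nm}(g)a_m,\qquad \mathcal C_{nm}=\frac{4\,|\widehat{r_0q_n}(k_m)|^2}{(\omega_n^2+\frac12)^2\int r_0q_n^2}.
$$

At $g=g^*$,

$$
\widehat{r_0q_n}(k)=\sum_iu_n(i)\cos kx_i\int\rho f_n\cos ks\,ds .
$$

Fix $c_*>0$ with all $|c_*u_m(i)|\le1$. By Kronecker's theorem, we can choose $k_m$ so that $\cos k_mx_i$ is arbitrarily close to $c_*u_m(i)$ for every $i$. Dilating the $x_i$ further, and shrinking the $k_m$ by the same factor, brings $\cos k_ms$ close to 1 for $|s|\le1$.

By (10), $\mathcal C(g^*)$ is then arbitrarily close to a fixed positive diagonal matrix. We may therefore assume that $\mathcal C(g^*)^{-1}\mathrm{Re}\,\Lambda^*$ has positive entries. For large $\Gamma$, so does

$$
a^*=\mathcal C(g^*)^{-1}\big(\Gamma\,\mathrm{Re}\,\Lambda^*-\gamma^c(g^*)\big).
$$

On a small closed ball around $(g^*,a^*)$, the map $(g,a)\mapsto(\omega(g),\gamma^c+\mathcal Ca)$ is continuous and injective, so it has nonzero degree. For $R$ large and then $\Delta$ small, the continuous map $(g,a)\mapsto(\mathrm{Im}\,\lambda_n,-\mathrm{Re}\,\lambda_n/\Delta)_n$ is uniformly close to it. The image of the latter therefore contains a fixed neighborhood of $(n\Omega,\Gamma\,\mathrm{Re}\,\Lambda_n^*)_n$.

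Finally, $\mathrm{Im}\,\lambda_n-\omega_n(g)\to0$ as $\Delta\to0$, which forces $g\to g^*$. ∎

### E. Uniform estimates

At the edges of the peaks $|z|$ is of order $\sqrt\Delta$, so the limit $\Delta\to0$ is singular. We handle this with the pointwise norm

$$
|\zeta|_x=|q|+\frac{|z|}r|p| .
$$

It is submultiplicative, and

$$
|z|_x\le2|z|,\qquad|1/z|_x\le\frac2{|z|}\le\frac2{\sqrt\Delta},\qquad|e^{2zt}|_x\le2(1+|v|t)e^{2vt}\le2e^{vt}. \tag{16}
$$

Define

$$
\|\zeta\|_E^2=\int r|\zeta|_x^2\,dx,\qquad\|\zeta\|_S=\sup_x|\zeta|_x,
$$

$$
\|\zeta\|=\|\zeta\|_E+\|\zeta\|_S,\qquad\|\zeta\|_*=\|\zeta\|_E+\Delta\|\zeta\|_S .
$$

For fixed $\Delta$, the last two norms are equivalent to that of $X$. Multiplication by $\zeta$ has norm at most $\|\zeta\|_S$ in each of the four.

Since $r/|z|^2$ is bounded in $L^1+L^\infty$, the Cauchy–Schwarz inequality and Section IV C give

$$
\|Wp\|_X\le C\|\zeta\|_E,\qquad|\ell_n\zeta|\le C\|\zeta\|_E,\qquad\|\phi_n\|\le C. \tag{17}
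$$

The translation mode $z'=-I'/2z$ satisfies $\|z'\|_*\le C$. The projection $\Pi=z'B(z',\cdot)/B(z',z')$ commutes with $L$.

**Lemma 5.**

*(a) $L$ is uniformly bounded in $\|\cdot\|$ and in $\|\cdot\|_*$. So is $(\lambda-L)^{-1}$ on the range of $Q$, for $|\mathrm{Im}\,\lambda|\ge4$.*

*(b) For even $F$, $\|L^{-1}F\|\le C\Delta^{-1/2}\|F\|$.*

*(c) For even $\zeta$, $\|e^{Lt}\zeta\|_*\le Ce^{-c\Delta t}\|\zeta\|_*$.*

*(d) $\|\Pi\|_*\le C\Delta^{-1/4}$ and $\|e^{Lt}(1-\Pi)\|_*\le C\Delta^{-1/4}e^{-c\Delta t}$.*

*Proof.* (a) The bound on $L$ follows from (16) and (17). Put $V\zeta=(Wp,0)$ and $\mathcal R=(\lambda-2z)^{-1}$, which is a bounded multiplier. Then

$$
(\lambda-L)^{-1}=\mathcal R+\mathcal RV\mathcal R+\mathcal RV(\lambda-L)^{-1}V\mathcal R .
$$

By (17), the inner resolvent need only be bounded on $X$. Outside unit discs around the $\pm\mathrm i\omega_n$, this follows from norm convergence of $L$. Inside the discs, apply the maximum principle to $(\lambda-L)^{-1}Q$.

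(b) With $h=Wp$, the equation $L\zeta=-F$ is equivalent to

$$
\zeta=-\frac{F+h}{2z},\qquad(1-W\Phi')h=-W\,\mathrm{Im}\frac F{2z}.
$$

The function $|\mathrm{Im}(F/z)|\le4\Phi'|F|_x$ has norm at most $C\|F\|$ in $L^1+L^2$. Hence $\|h\|_X\le C\|F\|$, and (16) gives the claim.

(c) For any real solution of $\dot\zeta=L\zeta$, put

$$
\mathcal E=\langle\dot p,M\dot p\rangle+\langle p,Kp\rangle,\qquad a=\frac{\int I'p}{\int I'r'},\qquad\tilde\zeta=\zeta-az'.
$$

The denominator $\int\Phi'I'^2$ is bounded above and below. By (14), $\mathcal E$ is uniformly equivalent to $\|\tilde\zeta\|_E^2$. Moreover $|a|\le C\|\zeta\|_E$, $|\dot a|\le C\sqrt{\mathcal E}$ and $\dot{\mathcal E}\le0$.

Consider

$$
\mathcal V=\mathcal E+\beta\big(2\langle p,M\dot p\rangle+\langle p,Dp\rangle\big).
$$

From (4) and $D\ge2\beta M$ we get $\mathcal V\ge0$ and $\dot{\mathcal V}\le-2\beta\mathcal E$. From $\Delta\le|z|^2$ we get $\mathcal V\le C\|\zeta\|_E^2$.

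Apply these inequalities to the solution starting at $\tilde\zeta(0)$, which has the same $\mathcal E(t)$. The result is $2\beta t\,\mathcal E(t)\le C\mathcal E(0)$, and iteration gives $\mathcal E(t)\le Ce^{-2c\Delta t}\mathcal E(0)$.

Next, $\partial_t\tilde\zeta=2z\tilde\zeta+V\tilde\zeta-\dot az'$. The last two terms have pointwise norm at most $C\sqrt{\mathcal E}/|z|$. Decrease $c$ so that $c\Delta\le|v|/2$. Duhamel's formula and (16) then give

$$
|\tilde\zeta(t)|_x\le Ce^{-c\Delta t}\Big(|\tilde\zeta(0)|_x+\frac{\sqrt{\mathcal E(0)}}{|v||z|}\Big).
$$

Since $|v||z|\ge|v|r=\Delta/2$, we obtain $\|\tilde\zeta(t)\|_*\le Ce^{-c\Delta t}\|\zeta(0)\|_*$. For even $\zeta$ we have $a=0$, which proves (c).

(d) Because the zeros of $I_0$ are simple,

$$
B(z',z')=\int\frac{\Delta I'^2}{4(I^2+\Delta^2)}\ge c,
$$

$$
|B(z',\zeta)|^2\le\|\zeta\|_E^2\int\frac{I'^2}{(I^2+\Delta^2)^{3/4}}\le C\Delta^{-1/2}\|\zeta\|_E^2 .
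$$

This bounds $\Pi$. The second estimate follows from $(1-\Pi)\zeta(t)=(1-\Pi)\tilde\zeta(t)$. ∎

## V. Oscillons

The rate $c_0=c/\Gamma$, with $c$ from Lemma 5, does not depend on $\Lambda$. Fix $\mu$ so small that Lemma 4 applies to $\Lambda(\mu)$ and the tangential rates on $\mathcal M_0$ are below $c_0/3$. From now on only $\varepsilon=\Gamma\Delta$ tends to zero.

### A. Normal form

For even $\zeta$, write $\zeta=\varepsilon(U+Y)$ with $U=\sum_{n\in\pm\mathcal N}A_n\phi_n$ and $Y=QY$. Equation (3) becomes

$$
\dot A_n=\mathrm in\Omega A_n+\varepsilon F_n(A,Y),\qquad\dot Y=LY+\varepsilon Q(U+Y)^2,
$$

where $F_n=-\Lambda_nA_n+\ell_n\big((U+Y)^2\big)$. We make three changes of variables.

**The forced part of $Y$.** For a polynomial $\mathcal Y(A)$ with even values in the range of $Q$, define

$$
\mathcal D\mathcal Y=\sum_{n\in\pm\mathcal N}\mathrm in\Omega A_n\partial_{A_n}\mathcal Y-L\mathcal Y,
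$$

$$
\mathrm{Res}(\mathcal Y)=-\mathcal D\mathcal Y+\varepsilon\big[Q(U+\mathcal Y)^2-\partial_A\mathcal Y\cdot F(A,\mathcal Y)\big].
$$

On each monomial, $\mathcal D$ acts as $\mathrm ij\Omega-L$ for some integer $j$. By Lemma 5(a,b), its inverse is $O(\varepsilon^{-1/2})$ when coefficients are measured in $\|\cdot\|$.

Set $\mathcal Y_0=0$ and $\mathcal Y_{k+1}=\mathcal Y_k+\mathcal D^{-1}\mathrm{Res}(\mathcal Y_k)$. Then $\mathrm{Res}(\mathcal Y_{k+1})$ is $\varepsilon$ times the change in the square bracket. By induction, $\mathrm{Res}(\mathcal Y_k)=O(\varepsilon^{1+k/2})$ and $\mathcal Y_k=O(\varepsilon^{1/2})$.

Put $Y=\mathcal Y_4(A)+\varepsilon^{3/2}y$. This gives exactly

$$
\begin{aligned}
\dot y={}&Ly+2\varepsilon Q(Uy)+\varepsilon^{-3/2}\mathrm{Res}(\mathcal Y_4)+2\varepsilon Q(\mathcal Y_4y)+\varepsilon^{5/2}Q(y^2)\\
&-\varepsilon\,\partial_A\mathcal Y_4\cdot\ell\big(2(U+\mathcal Y_4)y+\varepsilon^{3/2}y^2\big).
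\end{aligned}
$$

We measure $y$ in $\|\cdot\|_*$, for which $\|y\tilde y\|_*\le\Delta^{-1}\|y\|_*\|\tilde y\|_*$. Together with (17), this shows that every term after the first two is $O(\varepsilon^{3/2})$ in $C^1$ on bounded sets. Likewise $F(A,Y)=F(A,0)+O(\varepsilon^{1/2})$.

**The term $2\varepsilon Q(Uy)$.** On the range of $Q$, define

$$
H_n=\frac1{2\pi\mathrm i}\oint(\lambda+\mathrm in\Omega-L)^{-1}\,2Q\phi_n\,(\lambda-L)^{-1}d\lambda .
$$

The contour is a fixed rectangle around the spectrum of $LQ$, with horizontal sides at $\mathrm{Im}\,\lambda=\pm4$. Since $\Omega\ge10$, the first resolvent is analytic inside it. Hence

$$
\mathrm in\Omega H_n+H_nL-LH_n=2Q\phi_n .
$$

By Lemma 5(a), $\|H_n\|_*\le C$. Also $H_n$ preserves parity. The substitution

$$
y\mapsto\Big(1+\varepsilon\sum_{n\in\pm\mathcal N}A_nH_n\Big)y \tag{18}
$$

therefore removes $2\varepsilon Q(Uy)$, with an error $O(\varepsilon^2)$.

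**The nonresonant terms in $A$.** The substitution

$$
A_n\mapsto A_n+\varepsilon\sum_{k+l\ne n}\frac{\ell_n(\phi_k\phi_l)}{\mathrm i(k+l-n)\Omega}A_kA_l
$$

removes these terms, again with an error $O(\varepsilon^2)$.

Let $\mathcal F$ be the right side of (7). By (15), in the time $\tau=\varepsilon t$ we arrive at

$$
\frac{dA_n}{d\tau}=\frac{\mathrm in\Omega}\varepsilon A_n+\mathcal F_n(A)+o(1),\qquad\frac{dy}{d\tau}=\frac1\varepsilon Ly+o(1). \tag{19}
$$

The remainders tend to zero in $C^1$ on bounded sets.

### B. The invariant manifold

Give $y$ the norm $\sup_{\tau\ge0}e^{c_0\tau}\|e^{L\tau/\varepsilon}y\|_*$. By Lemma 5(c) it is uniformly equivalent to $\|\cdot\|_*$, and in it $e^{L\tau/\varepsilon}$ contracts by $e^{-c_0\tau}$.

Let $\varphi^\tau$ be the flow of (7), and fix a large $\tau_0\ge1/\mu$. Pass to the rotating frame in (19), and apply the formulas of Duhamel and Gronwall to the equation and its linearization. Near $\mathcal M_0\times\{0\}$ and for $0\le\tau\le\tau_0$, the time-$\tau$ map is then $o(1)$-close in $C^1$ to

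$$
(A,y)\mapsto\Big(\big(e^{\mathrm in\Omega\tau/\varepsilon}\varphi_n^\tau(A)\big)_n,\ e^{L\tau/\varepsilon}y\Big). \tag{20}
$$

Take a sequence $\varepsilon_k\to0$ with $\Omega\tau_0/\varepsilon_k\in2\pi\mathbb Z$. At $\tau=\tau_0$, the map (20) is $\varphi^{\tau_0}\times\mathcal B_k$, where $\|\mathcal B_k\|\le e^{-c_0\tau_0}$.

To apply the persistence theorem in a single space, form the $\ell^\infty$ sum of the $y$-spaces. Extend the $k$th time-$\tau_0$ map to it by letting it act as $\mathcal B_j$ on each summand $j\ne k$. These maps converge in $C^1$ to $\varphi^{\tau_0}\times\bigoplus_j\mathcal B_j$, for which $\mathcal M_0\times\{0\}$ is normally attracting.

For large $k$ we obtain a normally attracting manifold $\mathcal M$. Its components with $j\ne k$ vanish, because they are contracted and bounded along complete orbits.

For $0\le\tau\le\tau_0$, the time-$\tau$ image of $\mathcal M$ is invariant under the time-$\tau_0$ map. By (20) it lies in $\mathcal U$, and hence in $\mathcal M$. Thus $\mathcal M$ is invariant under the flow. Formula (20) gives the approximation in Theorem 1(a), with $t_*=1/\mu\varepsilon$ and with $2\delta$ in place of the arbitrary number $\delta$.

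On $\mathcal M$ we have $|\dot A_1|\ge\Omega|A_1|-C\varepsilon>0$, so $\mathcal M$ contains no stationary state. Also $\|Y\|_S\le C\varepsilon^{1/2}$ and $\|\zeta\|_S\le C\varepsilon$. Hence $|p|\le C\varepsilon^{1/2}r$, and the firing rate is bounded away from zero. This proves Theorem 1(a).

### C. Stability

Even perturbations are controlled by normal attraction. Odd perturbations lie in the range of $Q$, and along an orbit in $\mathcal M$ they obey the linearized equation

$$
\dot y=Ly+2\varepsilon(U+Y)y .
$$

The substitution (18) turns this into $\dot y=Ly+\mathcal G(t)y$, with $\|\mathcal G\|_*=O(\Delta^{3/2})$. Introduce the norm

$$
|y|_o=\|\Pi y\|_*+\sup_{t\ge0}e^{c\Delta t}\|e^{Lt}(1-\Pi)y\|_* .
$$

By Lemma 5(d), $\|y\|_*\le|y|_o\le C\Delta^{-1/4}\|y\|_*$. In this norm $\mathcal G$ is therefore $O(\Delta^{5/4})$, which is $o(\Delta)$.

It follows that for each odd $y_0\in\ker\Pi$, the equation

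$$
y(t)=e^{Lt}y_0+\int_0^te^{L(t-s)}(1-\Pi)\mathcal Gy\,ds-\int_t^\infty\Pi\mathcal Gy\,ds
$$

is solved by contraction in the norm $\sup_te^{c\Delta t/2}|y(t)|_o$. At each point of $\mathcal M$ there is thus a closed hyperplane of odd data that decay exponentially, with constants uniform on $\mathcal M$.

We now fix $\Delta$ and show that the remaining odd direction is translation. Along a solution $Z$ in $\mathcal M$, the rate $\hat r=\mathrm{Im}\,Z$ is bounded above and below, and $\mathrm{Re}\,Z=(\partial_t\hat r-\Delta)/2\hat r$. Hence $|\exp\int_s^tZ|\le Ce^{-c(t-s)}$, uniformly in $x$. Taking difference quotients in (2) gives

$$
\partial_xZ(t)=\int_{-\infty}^t\exp\Big(2\int_s^tZ\Big)\,\partial_x(W\hat r)(s)\,ds .
$$

So $\partial_xZ$ is bounded in $X$, and the same argument bounds $\partial_x^2Z$.

The function $\partial_xZ$ is an odd solution of the linearized equation. Its norm is bounded below, because $\hat r$ falls from nearly 1 to nearly 0 on $[x_1,x_1+2]$. Its distance from the decaying hyperplane is therefore uniformly positive: a smaller and smaller distance would make its norm too small at a fixed large time.

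Let $\Psi^t$ be the flow of (2). Combining the even and odd parts, we find a time $t_1$ such that for all $Z\in\mathcal M$ and $h\in X$,

$$
D\Psi^{t_1}(Z)h=h_1+a\,\partial_x\Psi^{t_1}(Z)+h_2,
$$

where $h_1$ is tangent to $\mathcal M$ and

$$
\|h_1\|_X+|a|\le C\|h\|_X,\qquad\|h_2\|_X\le\tfrac14\|h\|_X .
$$

Choose $Z_1\in\mathcal M$ with $Z_1=\Psi^{t_1}(Z)+h_1+o(\|h\|_X)$. The bound on second derivatives gives, uniformly on $\mathcal M$,

$$
\Psi^{t_1}(Z+h)-Z_1(\cdot+a)=h_2+o(\|h\|_X).
$$

Near $\mathcal M$, the distance to the set of its translates is therefore at least halved in each time interval of length $t_1$. This proves Theorem 1(b).

### D. Sums of exponentials

Keep $\Delta$ fixed. Let $\tilde W$ be even and close to $W$ in $L^1$, with $\tilde W'$ integrable and $\tilde W''$ a finite measure. The uniform background state persists by the implicit function theorem.

After subtracting the shift of the background, (3) changes by a term that respects parity and is $C^1$-small on bounded sets of $X$. This term can be absorbed into the remainders in (19) and into $\mathcal G$. The input $\tilde W\hat r$ still has two derivatives in $X$, so Sections V B and V C apply to $\tilde W$.

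Finite sums of the functions $e^{-j|x|}$ have the required regularity and are dense among even integrable functions. Finally, the scaling in Section II restores the prescribed value of $\Delta$. This completes the proof of Theorem 1. ∎

## VI. Discussion

The correspondence between the QIF and Amari fields found in Ref. [6] extends from stationary states to their spectral stability. It does not extend to attractors. With an even kernel, the Amari equation has a Lyapunov functional, whereas the QIF field can have stable periodic and chaotic oscillons. Neither forcing, a second population, nor an oscillatory bifurcation is necessary for them.

The source of energy is visible in (6). At $\Omega=\infty$, the three coefficients of a resonant triad add up to 6, whereas an energy-conserving interaction would give 0. This gain is cubic in the amplitude, so it overcomes linear damping only above a threshold. Accordingly, our oscillons coexist with a linearly stable bump, and cannot be found by following Hopf branches from stationary states.

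The result has limits. The kernels are designed for the purpose and have many lobes, and the underlying bumps have many peaks. The ratio $\Delta/|\eta|$ is small, and so is the oscillation relative to the height of the bump. Proposition 2 covers the biexponential and damped-oscillatory kernels of Ref. [6], but we do not know whether those particular kernels support autonomous oscillons. All statements concern the mean-field equation, and the lifetime of these states in finite spiking networks remains open.
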